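\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cov}{cov}

\title[Fluctuations of the SHE with long-range correlations]{A short proof of the fluctuation theorem for the stochastic heat equation with long-range correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

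\begin{document}

\begin{abstract}
We consider the nonlinear stochastic heat equation in dimension $d\ge3$, driven by a Gaussian noise that is white in time and whose spatial covariance behaves like $|x|^{-\kappa}$ at infinity, with $2<\kappa<d$. Gerolla, Hairer and Li proved that, at weak coupling, its rescaled fluctuations converge in H\"older topologies to the additive stochastic heat equation with Riesz-correlated noise. We give a short proof of their result, for every Lipschitz nonlinearity and the same range of exponents. It uses no Malliavin calculus, Stein's method or diagram estimates. The Gaussian limit follows from It\^o's isometry and the mixing of the noise, and tightness follows from a single estimate at unit scale.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the large-scale behaviour of the stochastic heat equation (SHE)
\begin{equation}\label{e:SHE}
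\partial_t u=\tfrac12\Delta u+\beta\,\sigma(u)\,\xi\;,\qquad u(0,\cdot)\equiv1\;,
\end{equation}
on $\R^d$ with $d\ge3$. Here $\beta>0$, the function $\sigma\colon\R\to\R$ is Lipschitz with constant $L$, and the product is an It\^o product. The Gaussian noise $\xi$ is white in time, and its spatial covariance $R$ is not integrable.

When $R$ has compact support and $\beta$ is small, the fluctuations of $u$ are described by the Edwards--Wilkinson equation driven by space-time white noise; see \cite{GRZ18} for linear $\sigma$ and \cite{GL20} for general $\sigma$. Gerolla, Hairer and Li \cite{GHL25} showed that if $R$ decays like $|x|^{-\kappa}$ with $\kappa\in(2,d)$, then the limiting noise has covariance $|x|^{-\kappa}$. Its strength is the mean of $\sigma$ in the stationary state. The KPZ equation was subsequently treated in \cite{GHL24}, and the critical exponent $\kappa=2$ in \cite{DHL25}.

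The proof in \cite{GHL25} follows the Malliavin--Stein approach of \cite{HNVZ20,GL20}. It requires pointwise bounds on the Malliavin derivative of $u$, the Clark--Ocone formula, and power counting for singular integrals over up to ten copies of $\R^d$. Our purpose is to show that none of this is needed. No result of the works just cited is used below.

\subsection{Main results}

\begin{assumption}\label{a:noise}
The centred Gaussian noise $\xi$ on $\R\times\R^d$ satisfies $\E\,\xi(t,x)\xi(s,y)=\delta(t-s)R(x-y)$, with $R$ continuous and positive definite. For some $\kappa\in(2,d)$, one has $|R(x)|\lesssim(1+|x|)^{-\kappa}$ and
\[
R_\eps(x):=\eps^{-\kappa}R(x/\eps)\longrightarrow|x|^{-\kappa}\qquad\text{as $\eps\to0$, for every $x\ne0$.}
\]
\end{assumption}

Let $P_t$ denote the heat kernel of $\frac12\Delta$, and also the corresponding semigroup. With $B$ a standard Brownian motion in $\R^d$, set
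\begin{equation}\label{e:k}
k(r)=\iint P_r(y)P_r(y')\,|R(y-y')|\,dy\,dy'=\E|R(B_{2r})|\;,\qquad \Lambda=\int_0^\infty k(r)\,dr\;.
\end{equation}
Since $\kappa<d$, we have $\E|B_2|^{-\kappa}<\infty$, so that $k(r)\lesssim1\wedge r^{-\kappa/2}$. Since $\kappa>2$, it follows that $\Lambda<\infty$. For $p\ge2$, let $c_p\ge1$ be a constant in the Burkholder--Davis--Gundy inequality $\|M_\infty\|_p\le c_p\|\langle M\rangle_\infty^{1/2}\|_p$ for continuous martingales, with $c_2=1$, and put
\[
\beta_p=\bigl(c_pL\sqrt\Lambda\,\bigr)^{-1}\in(0,\infty]\;.
\]
We show in Proposition~\ref{p:Z} that, for $\beta<\beta_2$, the solution approaches a stationary field $Z$. The effective noise strength is
\[
\nu=\E\,\sigma(Z(0,0))=\lim_{t\to\infty}\E\,\sigma(u(t,0))\;.
\]
For $\eps>0$, write $u_\eps(t,x)=u(t/\eps^2,x/\eps)$ and define the fluctuation field by
\begin{equation}\label{e:X}
X^\eps_t(g)=\eps^{1-\frac\kappa2}\int\bigl(u_\eps(t,x)-1\bigr)g(x)\,dx\;.
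\end{equation}
Finally, let $\cU$ solve
\begin{equation}\label{e:EW}
\partial_t\cU=\tfrac12\Delta\cU+\beta\nu\,\dot W^\kappa\;,\qquad\cU_0=0\;,
\end{equation}
where $\dot W^\kappa$ is the centred Gaussian noise with covariance $\delta(t-s)|x-y|^{-\kappa}$. The law of $\cU$ depends only on $\nu^2$. The next two statements are \cite[Thms~1.3 and~1.6]{GHL25}, with explicit thresholds for $\beta$.

\begin{theorem}\label{t:fdd}
Let Assumption~\ref{a:noise} hold and let $\beta<\beta_2$. For all $t_1,\dots,t_m\ge0$ and $g_1,\dots,g_m\in\C_c^\infty(\R^d)$, one has the convergence in law
\[
\bigl(X^\eps_{t_1}(g_1),\dots,X^\eps_{t_m}(g_m)\bigr)\Rightarrow\bigl(\cU_{t_1}(g_1),\dots,\cU_{t_m}(g_m)\bigr)\qquad\text{as }\eps\to0\;.
\]
\end{theorem}

The H\"older spaces $\C^\alpha$ of negative order are recalled in Section~\ref{s:holder}.

\begin{theorem}\label{t:holder}
Let Assumption~\ref{a:noise} hold, let $\gamma\in(0,\frac12)$ and let $\alpha<1-\frac\kappa2-2\gamma$. Take any $p$ so large that
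\begin{equation}\label{e:p}
p>d\;,\qquad\gamma+\tfrac1p<\tfrac12\;,\qquad\alpha+2\gamma+\tfrac{d+2}p<1-\tfrac\kappa2\;.
\end{equation}
Then, for every $\beta<\beta_p$ and $T>0$, $X^\eps$ converges in law to $\cU$ in $\C^\gamma([0,T],\C^\alpha)$.
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{t:fdd} uses only second moments, whereas that of \cite{GHL25} uses fourth moments. For $R\ge0$, the condition $\beta<\beta_2$ is the weak-noise condition under which invariant measures are studied in \cite{CE24,JKKM26}. On the other hand, our argument gives no rate of spatial decorrelation, while \cite[Lem.~2.13]{GHL25} does.
\end{remark}

\subsection{Strategy and organisation of the paper}

The variable $X^\eps_t(g)$ is a stochastic integral of $\sigma(u_\eps)$ against the rescaled noise. Replacing $\sigma(u_\eps)$ by the constant $\nu$ makes it exactly Gaussian. The mean square error is an integral of the two-point function of $\sigma(u_\eps)-\nu$ against $R_\eps$. As $\kappa<d$, the kernels $R_\eps$ are dominated by one locally integrable function. It therefore suffices that the two-point function be bounded and tend to zero off the diagonal, at no particular rate. This holds because $u$ approaches $Z$, and $Z$ is a shift-covariant functional of a mixing noise. For tightness, we use that the family $(X^\eps)_{\eps>0}$, with large $\eps$ included, is closed under diffusive rescaling.

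Several of the ingredients have precedents. For linear $\sigma$ and Riesz noise, the dominance of the first Wiener chaos is noted in \cite[Sec.~1]{HNVZ20}. The work closest to ours is \cite[Prop.~4.6]{GHL24}, where the case $\sigma(u)=u$ is compared with the additive equation driven by the same noise, within a framework that builds on the Malliavin estimates of \cite{GHL25}. For general $\sigma$, a term much like our error is shown to vanish in \cite[Prop.~3.2]{HNVZ20} and \cite[Lem.~3.3]{GHL25}. There it is estimated by the Clark--Ocone formula and serves only to identify the variance, normality being proved separately. The mixing of Gaussian fields with vanishing correlations goes back to Maruyama \cite{Mar49}; see \cite[Thm~3.6]{CKNP} for a related statement about SPDEs. The construction of $Z$ from the infinite past is as in \cite{GL20,GHL25}, and the use of wavelets for tightness is as in \cite{Hai14,FM17}. What we add is that qualitative mixing can replace every derivative estimate, for any Lipschitz $\sigma$, together with the reduction of the H\"older bounds to unit scale.

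\medskip\noindent\emph{Organisation.} Section~\ref{s:prelim} contains one kernel bound, the construction of $Z$ and the mixing lemma. Theorem~\ref{t:fdd} is proved in Section~\ref{s:fdd}, and Theorem~\ref{t:holder} in Section~\ref{s:holder}.

\subsubsection*{Notation and conventions}
\begin{enumerate}
\item We realise $\xi$ as the canonical process on a space $\Omega$ of distributions, with its natural filtration. The shifts $(\theta_{t,x}\xi)(s,y)=\xi(s+t,y+x)$ preserve its law.
\item The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. For functions on $\R^d$ we set $N(g)=\|g\|_{L^1}+\|g\|_{L^\infty}$ and $g^\lambda_x(y)=\lambda^{-d}g\bigl((y-x)/\lambda\bigr)$.
\item Spatial integrals are over $\R^d$. Constants implicit in $\lesssim$ never depend on $\eps$.
\end{enumerate}

\section{Preliminary estimates}\label{s:prelim}

By a solution of \eqref{e:SHE} we mean the mild solution,
\begin{equation}\label{e:mild}
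u(t,x)=1+\beta\int_0^t\!\!\int P_{t-s}(x-y)\,\sigma(u(s,y))\,\xi(ds,dy)\;,
\end{equation}
which is unique among predictable fields whose second moments are bounded on bounded time intervals. We use the standard theory of this integral \cite{Dal99,DPZ14}. In particular, stochastic convolutions such as \eqref{e:mild} are continuous as maps into $L^p(\Omega)$ when the random part of the integrand is bounded in $L^p(\Omega)$, and we always take their predictable versions.

The integral of a predictable field $H$ against $\xi$ has quadratic variation
\[
\int\!\!\iint H(s,y)H(s,y')R(y-y')\,dy\,dy'\,ds\;.
\]
Hence, for deterministic $f$, predictable $\Phi$ and $p\ge2$, the Burkholder--Davis--Gundy, Minkowski and Cauchy--Schwarz inequalities give
\begin{equation}\label{e:BDG}
\Bigl\|\int\!\!\int f\,\Phi\;\xi(ds,dy)\Bigr\|_p^2\le c_p^2\int\sup_y\|\Phi(s,y)\|_p^2\iint\bigl|f(s,y)f(s,y')R(y-y')\bigr|\,dy\,dy'\,ds\;.
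\end{equation}

\subsection{An elementary kernel estimate}

Assumption~\ref{a:noise} implies that
\begin{equation}\label{e:dom}
|R_\eps(x)|\lesssim|x|^{-\kappa}\qquad\text{uniformly over all }\eps\in(0,\infty)\;.
\end{equation}

\begin{lemma}\label{l:kernel}
Uniformly over $r,r'\ge0$ and $g,h\in L^1\cap L^\infty$, one has
\[
\iint\frac{|P_rg(y)\,P_{r'}h(y')|}{|y-y'|^{\kappa}}\,dy\,dy'\lesssim N(g)\,N(h)\,(1+r)^{-\kappa/2}\;.
\]
\end{lemma}

\begin{proof}
With $\rho=\sqrt{1+r}$, we have $\|P_rg\|_{L^1}\le N(g)$ and $\|P_rg\|_{L^\infty}\lesssim\rho^{-d}N(g)$. Splitting the $y$-integral at $|y-y'|=\rho$ and using $\kappa<d$, we get
\[
\int\frac{|P_rg(y)|}{|y-y'|^\kappa}\,dy\lesssim\rho^{d-\kappa}\|P_rg\|_{L^\infty}+\rho^{-\kappa}\|P_rg\|_{L^1}\lesssim\rho^{-\kappa}N(g)\;.
\]
It remains to integrate over $y'$, using $\|P_{r'}h\|_{L^1}\le N(h)$.
\end{proof}

\subsection{Moments, large time behaviour and mixing}

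\begin{proposition}\label{p:Z}
Let $p\ge2$ and $\beta<\beta_p$. Then $\sup_{t,x}\|u(t,x)\|_p<\infty$. Moreover, there is a field $Z$ on $\R\times\R^d$ such that $Z(0,0)\in L^p(\Omega)$, $Z(t,x)=Z(0,0)\circ\theta_{t,x}$ almost surely, and
\begin{equation}\label{e:uZ}
\lim_{t\to\infty}\sup_x\|u(t,x)-Z(t,x)\|_p=0\;.
\end{equation}
\end{proposition}

\begin{proof}
Let $\cX$ be the Banach space of adapted fields that are bounded and continuous as maps $\R\times\R^d\to L^p(\Omega)$, with norm $\sup_{t,x}\|v(t,x)\|_p$. For $a\in\{0,-\infty\}$ and $v\in\cX$, set
\[
(M_av)(t,x)=1+\beta\int_{\{a<s<t\}}\int P_{t-s}(x-y)\,\sigma(v(s,y))\,\xi(ds,dy)\;.
\]
By \eqref{e:k} and \eqref{e:BDG}, $M_a$ maps $\cX$ into itself, with Lipschitz constant at most $q=\beta c_pL\sqrt\Lambda<1$. The fixed point of $M_0$ is $u$, extended by $1$ to negative times. Let $Z$ be the fixed point of $M_{-\infty}$. The fields satisfying $v(t,x)=v(0,0)\circ\theta_{t,x}$ form a closed subset of $\cX$ that contains the constants and is preserved by $M_{-\infty}$. Hence $Z$ belongs to it.

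To prove \eqref{e:uZ}, let $D(T)=\sup_{t\ge T}\sup_x\|u(t,x)-Z(t,x)\|_p$ for $T>0$. This is finite and nonincreasing. We have
\[
u(t,x)-Z(t,x)=\beta\int_{-\infty}^t\int P_{t-s}(x-y)\,\Phi(s,y)\,\xi(ds,dy)\;,\qquad\Phi=\mathbf 1_{s>0}\,\sigma(u)-\sigma(Z)\;.
\]
The norm $\|\Phi(s,y)\|_p$ is uniformly bounded, and is at most $LD(T)$ for $s\ge T$. Taking $t\ge2T$ and splitting the time integral in \eqref{e:BDG} at $s=T$, we obtain
\[
D(2T)^2\le q^2D(T)^2+C\int_T^\infty k(r)\,dr\;,
\]
with $C$ independent of $T$. Letting $T\to\infty$ gives $D(\infty)^2\le q^2D(\infty)^2$, so $D(\infty)=0$.
\end{proof}

\begin{remark}
Shifting \eqref{e:uZ} in time shows that $Z(t,x)$ is the limit, as $K\to\infty$, of the solution started from $1$ at time $-K$. Thus $Z$ does not depend on $p$, and it is the stationary field of \cite[Thm~2.10]{GHL25}.
\end{remark}

The following classical fact concerns the noise alone.

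\begin{lemma}\label{l:mix}
For all $F,G\in L^2(\Omega)$, one has $\cov(F,G\circ\theta_{0,x})\to0$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Suppose first that $F=e^{\xi(f)}$ and $G=e^{\xi(h)}$, with $f,h\in\C_c^\infty(\R^{1+d})$. The covariance then equals $(e^{A(x)}-1)\,\E F\,\E G$, where
\[
A(x)=\int\!\!\iint f(s,y)\,h(s,y')\,R(y-y'-x)\,dy\,dy'\,ds\;.
\]
This tends to $0$ because $R$ vanishes at infinity. Such exponentials span a dense subspace of $L^2(\Omega)$ \cite[Lem.~1.1.2]{Nua06}, and $|\cov(F,G\circ\theta_{0,x})|\le\|F\|_2\|G\|_2$ for every $x$. The general case follows by approximation.
\end{proof}

\section{Proof of Theorem~\ref{t:fdd}}\label{s:fdd}

Throughout this section, $\beta<\beta_2$. The noise $\xi^\eps(t,x)=\eps^{-1-\kappa/2}\xi(t/\eps^2,x/\eps)$ is white in time with spatial covariance $R_\eps$, so \eqref{e:BDG} applies to it with $R_\eps$ in place of $R$. Rescaling \eqref{e:mild} and applying the stochastic Fubini theorem gives, for $g\in L^1\cap L^\infty$,
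\begin{equation}\label{e:Xint}
X^\eps_t(g)=\beta\int_0^t\!\!\int P_{t-s}g(y)\,\sigma(u_\eps(s,y))\,\xi^\eps(ds,dy)\;.
\end{equation}
We compare this with
\begin{equation}\label{e:Ueps}
\cU^\eps_t(g)=\beta\nu\int_0^t\!\!\int P_{t-s}g(y)\,\xi^\eps(ds,dy)\;.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:fdd}]
The vector $(\cU^\eps_{t_j}(g_j))_{j\le m}$ is centred Gaussian, since the integrands in \eqref{e:Ueps} are deterministic. By Lemma~\ref{l:cov} below, it converges in law to $(\cU_{t_j}(g_j))_{j\le m}$. By Proposition~\ref{p:res} below, its difference from $(X^\eps_{t_j}(g_j))_{j\le m}$ tends to zero in $L^2(\Omega)$.
\end{proof}

\subsection{The Gaussian term}

\begin{lemma}\label{l:cov}
For $t,t'\ge0$ and $g,h\in L^1\cap L^\infty$, one has $\E[\cU^\eps_t(g)\,\cU^\eps_{t'}(h)]\to\E[\cU_t(g)\,\cU_{t'}(h)]$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The left-hand side equals
\[
\beta^2\nu^2\int_0^{t\wedge t'}\!\!\iint P_{t-s}g(y)\,P_{t'-s}h(y')\,R_\eps(y-y')\,dy\,dy'\,ds\;.
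\]
By \eqref{e:EW}, the right-hand side is the same expression with $|y-y'|^{-\kappa}$ in place of $R_\eps(y-y')$. Dominated convergence applies by \eqref{e:dom} and Lemma~\ref{l:kernel}.
\end{proof}

\subsection{The residual term}

\begin{proposition}\label{p:res}
For $t\ge0$ and $g\in L^1\cap L^\infty$, one has $\|X^\eps_t(g)-\cU^\eps_t(g)\|_2\to0$ as $\eps\to0$.
\end{proposition}

\begin{proof}
Set
\[
\Gamma(s,y,y')=\E\bigl[(\sigma(u(s,y))-\nu)(\sigma(u(s,y'))-\nu)\bigr]\;,
\]
which is bounded by Proposition~\ref{p:Z}. By \eqref{e:uZ} and the Cauchy--Schwarz inequality, replacing $u$ by $Z$ in this expression changes it by an amount that vanishes as $s\to\infty$, uniformly in $y,y'$. After this replacement it equals $\cov(F,F\circ\theta_{0,y'-y})$ with $F=\sigma(Z(0,0))$, because $\nu=\E F$. Lemma~\ref{l:mix} therefore gives
\begin{equation}\label{e:Gamma}
\lim_{\eps\to0}\Gamma\bigl(\tfrac s{\eps^2},\tfrac y\eps,\tfrac{y'}\eps\bigr)=0\qquad\text{whenever $s>0$ and $y\ne y'$.}
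\end{equation}
Subtracting \eqref{e:Ueps} from \eqref{e:Xint} and using It\^o's isometry and \eqref{e:dom}, we find
\[
\|X^\eps_t(g)-\cU^\eps_t(g)\|_2^2\lesssim\int_0^t\!\!\iint\frac{|P_{t-s}g(y)\,P_{t-s}g(y')|}{|y-y'|^\kappa}\,\Bigl|\Gamma\bigl(\tfrac s{\eps^2},\tfrac y\eps,\tfrac{y'}\eps\bigr)\Bigr|\,dy\,dy'\,ds\;.
\]
The fraction is integrable by Lemma~\ref{l:kernel}, so \eqref{e:Gamma} and dominated convergence complete the proof.
\end{proof}

\section{Weak convergence in negative H\"older spaces}\label{s:holder}

Let $\alpha<0$ and let $\ell$ be the smallest integer strictly greater than $-\alpha$. Let $\B_\ell$ be the set of smooth functions supported in the unit ball whose $\C^\ell$ norm is at most $1$. The space $\C^\alpha$ consists of the distributions $\zeta$ for which the seminorms
\[
\|\zeta\|_{\alpha;E}=\sup_{x\in E}\,\sup_{\lambda\in(0,1]}\,\sup_{\eta\in\B_\ell}\lambda^{-\alpha}|\zeta(\eta^\lambda_x)|\;,\qquad E\subset\R^d\text{ compact},
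\]
are finite. (Taking $\ell=-\alpha$ for integer $\alpha$ would not affect Theorem~\ref{t:holder}, since one can always increase $\alpha$ slightly.) It is convenient to work in the Banach space $\C^\alpha_w$ defined by the norm
\[
\|\zeta\|_{\alpha,w}=\sup_{x\in\R^d}\,\sup_{\lambda\in(0,1]}\,\sup_{\eta\in\B_\ell}\frac{|\zeta(\eta^\lambda_x)|}{(1+|x|)\,\lambda^{\alpha}}\;.
\]
This norm controls each of the seminorms above, so it suffices to prove convergence in $\C^\gamma([0,T],\C^\alpha_w)$. We write $|\cdot|_\gamma$ for the norm of $\C^\gamma([0,T],\R)$.

\subsection{Proof of Theorem~\ref{t:holder}}

By Proposition~\ref{p:tight} below, the processes $X^\eps$ have versions whose laws are tight in $\C^\gamma([0,T],\C^\alpha_w)$. The functionals $\zeta\mapsto\zeta_t(g)$, with $t\in[0,T]$ and $g\in\C_c^\infty$, are continuous and separate points. Their joint laws therefore determine any tight Borel probability measure on this space. Since $\beta<\beta_p\le\beta_2$, Theorem~\ref{t:fdd} shows that every limit point as $\eps\to0$ is the law of a version of $\cU$. The claim follows from Prokhorov's theorem.\qed

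\subsection{An estimate at unit scale}

\begin{lemma}\label{l:incr}
Let $p\ge2$, $\beta<\beta_p$, $\delta\in[0,\frac12]$ and $g\in\C^1_c(\R^d)$. Then, uniformly over $\eps,\lambda>0$, $z\in\R^d$ and $s,t\ge0$,
\[
\|X^\eps_t(g^\lambda_z)-X^\eps_s(g^\lambda_z)\|_p\lesssim\lambda^{1-\frac\kappa2-2\delta}\,|t-s|^\delta\;.
\]
\end{lemma}

\begin{proof}
A change of variables in \eqref{e:X} gives the pathwise identity
\[
X^\eps_t(g^\lambda_z)=\lambda^{1-\frac\kappa2}\,X^{\eps/\lambda}_{t/\lambda^2}\bigl(g(\cdot-z/\lambda)\bigr)\;.
\]
Since $N$ is translation invariant and $1\wedge\sqrt\tau\le\tau^\delta$, it is enough to show that
\begin{equation}\label{e:unit}
\|X^\eps_{s+\tau}(g)-X^\eps_s(g)\|_p\lesssim\bigl(N(g)+N(\nabla g)\bigr)\,(1\wedge\sqrt\tau)\;,
\end{equation}
uniformly over $g$, $\eps\in(0,\infty)$ and $s,\tau\ge0$. By \eqref{e:Xint} and the semigroup property,
\[
X^\eps_{s+\tau}(g)-X^\eps_s(g)=X^\eps_s(P_\tau g-g)+\beta\int_s^{s+\tau}\!\!\int P_{s+\tau-r}g(y)\,\sigma(u_\eps(r,y))\,\xi^\eps(dr,dy)\;.
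\]
The field $\sigma(u)$ is bounded in $L^p(\Omega)$ by Proposition~\ref{p:Z}. Applying \eqref{e:BDG}, \eqref{e:dom} and Lemma~\ref{l:kernel} to both terms, we bound the square of the left-hand side of \eqref{e:unit} by a multiple of
\[
N(P_\tau g-g)^2\int_0^\infty(1+r)^{-\kappa/2}\,dr+N(g)^2\int_0^\tau(1+r)^{-\kappa/2}\,dr\;.
\]
As $\kappa>2$, the first integral is finite and the second is $\lesssim1\wedge\tau$. Finally,
\[
N(P_\tau g-g)\le\E\,N\bigl(g(\cdot+B_\tau)-g\bigr)\le\min\bigl\{2N(g),\,N(\nabla g)\,\E|B_\tau|\bigr\}\;,
\]
which yields \eqref{e:unit}.
\end{proof}

\subsection{Tightness}

We pass from Lemma~\ref{l:incr} to tightness by a standard argument, based on the following two classical results.

\smallskip\noindent\emph{Kolmogorov's theorem} \cite[Thm~I.2.1]{RY99}. Suppose that a real process on $[0,T]$ satisfies $Y_0=0$ and $\|Y_t-Y_s\|_p\le A|t-s|^\delta$. For $0<\gamma'<\delta-\frac1p$, it has a version with $\bigl\||Y|_{\gamma'}\bigr\|_p\le CA$, where $C$ depends only on $p,\delta,\gamma',T$.

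\smallskip\noindent\emph{Daubechies' wavelets} \cite{Dau88,Mey92}. There are a function $\varphi\in\C^\ell_c(\R^d)$ and a finite set $\Psi\subset\C^\ell_c(\R^d)$ with the following properties. Each $\psi\in\Psi$ integrates to zero against polynomials of degree less than $\ell$. Let $I$ be the set of triples $i=(n,z,\psi)$ with $n\ge0$, $z\in2^{-n}\Z^d$ and $\psi\in\Psi$, where $\psi=\varphi$ is also allowed if $n=0$. Then, with $e_i=\psi^{2^{-n}}_z$, the functions $2^{-nd/2}e_i$ form an orthonormal basis of $L^2(\R^d)$.

\smallskip
For $i=(n,z,\psi)$, put $w_i=2^{n\alpha}(1+|z|)^{-1}$. The next lemma is one half of the usual wavelet description of $\C^\alpha$, cf.\ \cite[Prop.~3.20]{Hai14}.

\begin{lemma}\label{l:wavelet}
If the real numbers $c_i$ satisfy $\sup_iw_i|c_i|<\infty$, then $Sc=\sum_i2^{-nd}c_ie_i$ converges as a distribution and $\|Sc\|_{\alpha,w}\lesssim\sup_iw_i|c_i|$. If moreover $c_i=\langle f,e_i\rangle$ for some $f\in L^2_{\mathrm{loc}}$, then $Sc=f$.
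\end{lemma}

\begin{proof}
Assume that $\sup_iw_i|c_i|\le1$, and fix $\eta\in\B_\ell$, $\lambda\in(0,1]$ and $x\in\R^d$. The pairing $\langle e_i,\eta^\lambda_x\rangle$ vanishes unless $|z-x|\lesssim\lambda+2^{-n}$, in which case $|c_i|\lesssim2^{-n\alpha}(1+|x|)$. If $2^{-n}\ge\lambda$, there are $O(1)$ such indices at level $n$, and $|\langle e_i,\eta^\lambda_x\rangle|\lesssim2^{nd}$. If $2^{-n}<\lambda$, there are $O((2^n\lambda)^d)$ of them. In that case $n\ge1$, and subtracting from $\eta^\lambda_x$ its Taylor polynomial of degree $\ell-1$ at $z$ gives $|\langle e_i,\eta^\lambda_x\rangle|\lesssim\lambda^{-d}(2^n\lambda)^{-\ell}$. Since $0<-\alpha<\ell$, we conclude that
\[
\sum_i2^{-nd}\bigl|c_i\langle e_i,\eta^\lambda_x\rangle\bigr|\lesssim(1+|x|)\sum_{n\ge0}2^{-n\alpha}\bigl(1\wedge(2^n\lambda)^{-\ell}\bigr)\lesssim(1+|x|)\,\lambda^\alpha\;.
\]
The last claim is Parseval's identity, applied after cutting off $f$ outside a ball that contains the supports of the test function and of all the $e_i$ meeting it.
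\end{proof}

\begin{proposition}\label{p:tight}
Under the hypotheses of Theorem~\ref{t:holder}, the processes $X^\eps$, $\eps>0$, have versions in $\C^\gamma([0,T],\C^\alpha_w)$ whose laws are tight.
\end{proposition}

\begin{proof}
By \eqref{e:p}, we can choose $\gamma'>\gamma$ and $\delta\le\frac12$ such that
\[
\gamma'<\delta-\tfrac1p\;,\qquad\mu:=1-\tfrac\kappa2-2\delta-\alpha-\tfrac dp>0\;.
\]
Let $c^\eps_i$ be a continuous version of $t\mapsto X^\eps_t(e_i)$. Lemma~\ref{l:incr}, applied to the finitely many functions $\varphi$ and $\psi\in\Psi$, and Kolmogorov's theorem give
\[
\E\bigl[(w_i|c^\eps_i|_{\gamma'})^p\bigr]\lesssim b_i:=2^{-n(d+\mu p)}(1+|z|)^{-p}\;,
\]
uniformly in $i$ and $\eps$. Since $p>d$, we have $\sum_ib_i\lesssim\sum_n2^{-n\mu p}<\infty$. As for any convergent series, there are then numbers $a_i>0$, tending to zero along an enumeration of $I$, with $\sum_ib_i/a_i^p<\infty$. Set
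\[
K_M=\bigl\{c=(c_i)_{i\in I}\,:\,w_i|c_i|_{\gamma'}\le Ma_i\text{ for all }i\bigr\}\;.
\]
Markov's inequality and a union bound give $\mathbb P(c^\eps\notin K_M)\lesssim M^{-p}$, uniformly in $\eps$.

The set $K_M$ is compact for the norm $\sup_iw_i|c_i|_\gamma$. Indeed, each coordinate ranges over a compact subset of $\C^\gamma([0,T],\R)$ by the Arzel\`a--Ascoli theorem, and $a_i\to0$. Lemma~\ref{l:wavelet}, applied to $c(t)$ and to $c(t)-c(s)$, shows that $S$ is continuous from this norm to $\C^\gamma([0,T],\C^\alpha_w)$. Hence $S(K_M)$ is compact, and it contains $Sc^\eps$ with probability $1-O(M^{-p})$. Finally, for each $t$ we have $X^\eps_t\in L^2_{\mathrm{loc}}$ almost surely, so $Sc^\eps$ is a version of $X^\eps$ by the last claim of Lemma~\ref{l:wavelet}.
\end{proof}

\end{document}
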